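\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}

\newcommand{\naf}{\mathit{not}\ }
\newcommand{\nnaf}{\mathit{not}\ \mathit{not}\ }
\newcommand{\AS}{\mathit{AS}}
\newcommand{\omitp}{\mathit{omit}}
\newcommand{\body}{\mathit{body}}
\newcommand{\Mk}{\mathit{Mk}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\Lits}{\mathcal{A}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\Podd}{\Pi^{\mathit{odd}}_n}

\title{The Size of Faithful Abstractions of Answer Set Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Omitting atoms from an answer set program gives a small over-approximation, which in general has spurious answer sets. We ask whether a more elaborate rewriting can avoid them and still be small. For the standard rule language, with disjunction, choice rules and weight rules, we prove that it cannot. There are programs of size $O(n)$ for which every faithful abstraction to $n$ atoms has $\Omega(1.88^n)$ rules, and programs for which removing any constant fraction of the spurious answer sets takes exponentially many rules. For disjunctive programs with choice rules, a bound of $2^{n^{\Omega(1)}}$ holds even if any constant number of atoms may be put back or invented, already for a program of treewidth two. These bounds use no complexity assumption. Double negation changes the picture. With it, every program of bounded treewidth has, for every set of omitted atoms, a faithful abstraction of polynomial size that needs neither disjunction nor new atoms. In particular, parity has such programs with $O(n^3)$ rules, contrary to a lower bound stated in the literature.
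\end{abstract}

\section{Introduction}

Abstraction simplifies a problem by discarding detail in a way that loses no solution. Saribatur and Eiter~\cite{SE} brought this idea to Answer Set Programming (ASP). Their operator deletes a set of atoms from a program, one rule at a time, such that every answer set survives in projected form. The abstract program may also have \emph{spurious} answer sets, which stem from no original one. If it has none, it is called \emph{faithful}.

A faithful abstraction is the ideal outcome: it is an ordinary program that describes exactly what the original says about the atoms of interest. The outlook of~\cite{SE} asks how close one can get to it. In particular, it asks whether a method that analyzes the whole program can introduce fewer spurious answer sets, and what must be given up in exchange. The same question arises for forgetting in ASP~\cite{EW,GKL}. The size of the abstract program is the basic constraint, since with exponentially many rules one can simply forbid each spurious answer set.

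Exponential lower bounds for parity have been stated for programs without disjunction~\cite{SZ14,SZ24}. For disjunctive programs, we know only of superpolynomial bounds that rest on unproved complexity assumptions. The difficulty is that the minimality check for a disjunctive program is coNP-complete~\cite{EG}, so such a program is not a simple circuit in disguise.

In this paper we prove unconditional lower bounds for disjunctive programs, and we identify a language construct that overcomes them. With $n$ the number of kept atoms, the contributions are as follows.

\begin{itemize}
\item We show that the simple operator of~\cite{SE} cannot be improved substantially in the worst case. For every $\varepsilon>0$ there are programs of size $O(n)$ for which an abstraction needs $2^{\Omega(\varepsilon n)}$ rules to eliminate more than an $\varepsilon$ fraction of the operator's spurious answer sets. Faithfulness may take $\Omega(1.88^n)$ rules. Both bounds hold even if the abstraction uses disjunction, choice rules and weight rules (Theorem~\ref{thm:level} and Corollary~\ref{cor:level}).

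\item We show that a bounded amount of refinement does not help. Consider the usual program for parity. For every constant $h$, a faithful abstraction with disjunction, choice rules and $h$ extra atoms has $2^{n^{\Omega(1)}}$ rules (Theorem~\ref{thm:extra}). On the other hand, $O(\log n)$ extra atoms give quasi-polynomial size (Theorem~\ref{thm:log}), which is far out of reach for CNF encodings.

\item We show that with double negation, every program of bounded treewidth has a faithful abstraction of polynomial size to every set of atoms. The abstraction is a normal program without extra atoms (Theorem~\ref{thm:width} and Corollary~\ref{cor:tw}). It stores intermediate results in the order in which the kept atoms are derived.
\end{itemize}

Thus, for the size of abstractions, double negation can achieve what disjunction and any fixed number of auxiliary atoms cannot.

\paragraph{Organization.} Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:limits} treats abstractions over the kept atoms alone, and Section~\ref{sec:extra} allows extra atoms. Section~\ref{sec:nn} gives the construction with double negation. We discuss extensions and limitations in Section~\ref{sec:disc} and related work in Section~\ref{sec:related}, and conclude in Section~\ref{sec:concl}. Two longer proofs are in the appendix.

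\section{Preliminaries}
\label{sec:prelim}

Programs are finite and ground, and logarithms are binary. A rule $r$ is a \emph{disjunctive rule} or a \emph{choice rule},
\[
a_1\vee\dots\vee a_k\leftarrow B(r)\qquad\text{or}\qquad \{a\}\leftarrow B(r).
\]
For $k=0$ we have a \emph{constraint}. The body $B(r)$ is a set of literals $b$, $\naf b$ and $\nnaf b$, whose atoms form the sets $B^+(r)$, $B^-(r)$ and $B^{--}(r)$, respectively. A program is \emph{standard} if it has no double negation, and \emph{normal} if $k\le1$ in all its disjunctive rules.

For sets of atoms $Y\subseteq X$, the pair $(Y,X)$ satisfies the body of $r$ if
\[
B^+(r)\subseteq Y,\qquad B^-(r)\cap X=\emptyset,\qquad B^{--}(r)\subseteq X .
\]
The pair \emph{violates} a disjunctive rule if it satisfies the body and no head atom is in $Y$. It violates a choice rule with head $a$ if it satisfies the body and $a\in X\setminus Y$. We write $Y\models\Pi^X$ if $(Y,X)$ violates no rule of $\Pi$. The set $X$ is a \emph{model} of $\Pi$ if $X\models\Pi^X$. We say that $Y$ \emph{refutes} $X$ if $Y\subsetneq X$ and $Y\models\Pi^X$. The \emph{answer sets} of $\Pi$ are the models that no set refutes~\cite{GL,LTT}; they form the set $\AS(\Pi)$. For a normal program, they are the models whose atoms can all be derived by applying rules one after the other, with negated literals evaluated in $X$ and choice rules deriving only atoms of $X$.

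Choice rules are primitive here. In~\cite{SE} they abbreviate two rules with a hidden atom that is used nowhere else, which gives the same answer sets on the visible atoms.

In Section~\ref{sec:limits} we also admit \emph{weight bodies}~\cite{SNS}. Such a body has a bound $l$ and weights $w_b,v_b\ge0$ for the literals $b$ and $\naf b$. It is satisfied by $(Y,X)$ if
\[
\sum_{b\in Y}w_b+\sum_{b\notin X}v_b\ \ge\ l .
\]
Every standard body is a weight body, and answer sets are defined as before.

For a family $\Fam$ of sets, let $\Fam|_K=\{X\cap K\mid X\in\Fam\}$.

\begin{defn}
Let $\Pi$ be a program over $\Lits$ and let $K\subseteq\Lits$ be the set of \emph{kept atoms}. A program $\Pi'$ is an \emph{abstraction of $\Pi$ to $K$ with $h$ extra atoms} if it has at most $h$ atoms outside $K$ and $\AS(\Pi)|_K\subseteq\AS(\Pi')|_K$. The members of $\AS(\Pi')|_K\setminus\AS(\Pi)|_K$ are \emph{spurious}, and $\Pi'$ is \emph{faithful} if there are none. Unless stated otherwise, $h=0$.
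\end{defn}

Throughout, $K=\{a_1,\dots,a_n\}$ with $n\ge2$. The operator $\omitp(\Pi,A)$ of~\cite{SE}, with $A=\Lits\setminus K$, produces one particular abstraction. It drops each rule with its head in $A$ and each constraint that mentions $A$. In any other rule that mentions $A$, it deletes the literals over $A$ and turns the head into a choice. Our definition places no restriction on how $\Pi'$ is obtained.

\begin{exmp}
\label{ex:odd}
Let $\Podd$ consist of the following rules, for $1\le i\le n$:
\[
\{a_i\}.\qquad p_i\leftarrow p_{i-1},\naf a_i.\qquad p_i\leftarrow a_i,\naf p_{i-1}.\qquad \bot\leftarrow\naf p_n.
\]
Then $\AS(\Podd)|_K$ consists of the subsets of $K$ of odd size. Omitting $p_0,\dots,p_n$ leaves only the rules $\{a_i\}$, so every set of even size becomes spurious.
\end{exmp}

\section{Abstraction over the Kept Atoms}
\label{sec:limits}

In this section, programs may have disjunction, choice rules and weight bodies, but no double negation.

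\subsection{Refuting Sets}

Both of our lower bounds start from the following property of the minimality check. It holds regardless of the size of the program.

\begin{lemma}
\label{lem:union}
Let $Y\subseteq X_1\cap X_2$. If $Y\models\Pi^{X_1}$ and $Y\models\Pi^{X_2}$, then $Y\models\Pi^{X_1\cup X_2}$. In particular, the sets refuted by $Y$ are closed under union.
\end{lemma}

\begin{proof}
Suppose $(Y,X_1\cup X_2)$ violates a rule. Shrinking the second component can only make more default literals true, so $(Y,X_1)$ and $(Y,X_2)$ both satisfy the body. If the rule is disjunctive, both pairs violate it. If it is a choice rule, its head atom lies in $X_i\setminus Y$ for some $i$, and $(Y,X_i)$ violates it.
\end{proof}

\subsection{Unavoidable Spurious Answer Sets}

\begin{thm}
\label{thm:level}
Let $1\le t\le n/2$. Let $\Pi'$ be a program over $K$ with $S$ rules such that every $X\subseteq K$ with $|X|\ne t$ is an answer set. Then the number of sets of size $t$ that are not answer sets is at most
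\[
S+\frac{t}{n-2t+1}\binom nt .
\]
\end{thm}

\begin{proof}
A set that is not an answer set is refuted or is not a model.

No $Y$ refutes two different sets of size $t$. Otherwise, by Lemma~\ref{lem:union}, it would refute their union, which is an answer set. Hence at most $\sum_{s<t}\binom ns$ sets of size $t$ are refuted. For $s\le t$ we have $\binom n{s-1}/\binom ns\le t/(n-t+1)$. Summing the geometric series bounds this number by $\frac{t}{n-2t+1}\binom nt$.

Next, suppose that two different sets $X_1,X_2$ of size $t$ fail to be models because of the same rule. This rule is disjunctive, and its head is disjoint from $X_1\cup X_2$. Let $l$ be its bound and $f(X)$ the weight of its body under $(X,X)$. Then
\[
f(X_1\cap X_2)+f(X_1\cup X_2)=f(X_1)+f(X_2)\ge2l .
\]
So one of $X_1\cap X_2$ and $X_1\cup X_2$ is not a model. This is impossible, as neither has size $t$. Hence at most $S$ sets of size $t$ are not models.
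\end{proof}

A tree of binary adders decides whether $|X|=t$ with $O(n)$ Boolean gates. Let $\Pi_{n,t}$ consist of the rules $\{a_i\}$, of $O(1)$ normal rules defining an atom for each gate, and of a constraint that forbids the output atom. It has size $O(n)$, and $\AS(\Pi_{n,t})|_K$ consists of the sets whose size is not $t$. Omitting the gate atoms with the operator of~\cite{SE} makes all $\binom nt$ sets of size $t$ spurious.

\begin{cor}
\label{cor:level}
\begin{enumerate}
\item[(i)] For $t=\lfloor n/3\rfloor$, every faithful abstraction of $\Pi_{n,t}$ to $K$ has $\Omega(1.88^n)$ rules.
\item[(ii)] Let $0<\varepsilon<1$ and $t=\lfloor\varepsilon n/4\rfloor\ge1$. Every abstraction of $\Pi_{n,t}$ to $K$ with at most $\varepsilon2^{t-1}$ rules has at least $(1-\varepsilon)\binom nt$ spurious answer sets.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Theorem~\ref{thm:level} gives $S\ge\frac{n-3t+1}{n-2t+1}\binom nt\ge\binom nt/(n+1)$. By Stirling's formula, $\binom nt=\Theta\big((3/2^{2/3})^n/\sqrt n\big)$, and $3/2^{2/3}>1.889$.

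(ii) Here $t/(n-2t+1)\le\varepsilon/2$ and $\binom nt\ge2^t$. So each of the two terms in Theorem~\ref{thm:level} is at most $\frac\varepsilon2\binom nt$.
\end{proof}

Every program has a faithful abstraction with at most $2^n+n$ rules, so (i) is tight up to the base of the exponential.

\section{Abstraction with Extra Atoms}
\label{sec:extra}

The remedy for spurious answer sets in~\cite{SE} is to put some omitted atoms back. We allow more: the extra atoms may be new, and all rules may be rewritten. The counting in Theorem~\ref{thm:level} then breaks down. With a single extra atom $z$, each set $X\cup\{z\}$ has a potential refuter of its own, namely $X$. Moreover, a union of refuted sets may be accepted under a different value of $z$.

\subsection{A Constant Number of Extra Atoms}

\begin{thm}
\label{thm:extra}
Let $h\ge0$ and $\gamma=1/(2\cdot15^{2^h})$, and suppose $n^\gamma\ge2^{h+4}$. Every standard program that is a faithful abstraction of $\Podd$ to $K$ with $h$ extra atoms has more than $2^{n^\gamma-1}-2n-2$ rules.
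\end{thm}

The bound is $2^{n^{\Omega(1)}}$ for every fixed $h$. It remains superpolynomial for $h\le\log\log\log n-3$. We outline the argument here; the full proof is in Appendix~\ref{app:proofs}.

\begin{proof}[Proof sketch]
We eliminate the $2^h$ settings of the extra atoms one by one. In each round we fix some kept atoms to true and others to false, and leave the rest free. After the round, one more setting yields no answer set for any value of the free atoms.

Consider a random sparse set of even size. It is rejected under every setting. Some rejections are due to a violated rule, or to a refuter that drops few free atoms. Such a rejection usually persists when one atom is flipped, so these cannot account for parity. Hence, under some remaining setting, a sizable fraction of the sets has refuters that drop many free atoms.

Such refuters are scarce, so one of them must refute many sets. Using Lemma~\ref{lem:union}, we find a set $X$ such that this refuter works for $X$ and for $X\cup\{a\}$, for many atoms $a$. It then works for every extension of $X$ by such atoms, and these become the new free atoms.
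\end{proof}

\subsection{Logarithmically Many Extra Atoms}

A CNF encoding of parity with $h$ extra variables has $\Omega(2^{n/(h+1)}/n)$ clauses~\cite{EGKS}. Programs behave very differently once $h$ grows, because kept atoms that are true but not yet derived can serve as memory.

\begin{thm}
\label{thm:log}
The program $\Podd$ has a faithful abstraction to $K$ with $3\log n+O(1)$ extra atoms and $n^{O(\log n)}$ rules that is standard and normal.
\end{thm}

\begin{proof}
Let $L=\lceil\log n\rceil+1$ and $k=\lceil4\log n\rceil+8$. A \emph{scheme} gives each atom $a\in K$ a level $\ell(a)\ge0$ and a bit $\rho(a)$. For $X\subseteq K$, an atom $a_i\in X$ is a \emph{relay for level $j$} if $\ell(a_i)=j+1$ and $\rho(a_i)$ is the parity of the number of level-$j$ atoms of $X$ before $a_i$. The scheme is \emph{good} for $X$ if all levels are at most $L$ and, for each $j$, every interval that contains $k$ level-$j$ atoms of $X$ contains a relay for level $j$.

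Choose all levels and bits independently, with $\Pr[\ell(a)=j]=2^{-j-1}$ and uniform bits. Some level exceeds $L$ with probability at most $1/4$. Now start at an atom of $X$, say of level $j$, and scan the later atoms of $X$. Whatever the earlier outcomes, each has level $j$ with probability $2^{-j-1}$ and is a relay for level $j$ with probability $2^{-j-3}$. So we meet $k-1$ further level-$j$ atoms before any relay with probability at most $(4/5)^{k-1}\le1/(4n)$. Thus a random scheme is good for $X$ with probability at least $1/2$. By a union bound over $X$, there is a list of at most $n+1$ schemes, with levels at most $L$, that contains a good scheme for every $X$.

The extra atoms are $\lceil\log(n+1)\rceil$ selector atoms, claims $c_0,\dots,c_L$, and flags $g_0,\dots,g_{L+1}$. Selectors and claims are chosen freely. Using $O(n)$ constraints, we require that the selectors name a scheme of the list and that an odd number of claims is true. We add the fact $g_0$ and the constraint $\bot\leftarrow\naf g_{L+1}$. For each scheme and each $j\le L$ we add the following rules, whose bodies also contain the selector literals of the scheme.
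\begin{enumerate}
\item[(a)] For each atom $a$ of level $j$, the rule $\{a\}\leftarrow g_j$.
\item[(b)] Let $i<i'$, where $i=0$ or $\ell(a_i)=j+1$, and where $i'=n+1$ or $\ell(a_{i'})=j+1$. Let $D$ be a set of fewer than $k$ level-$j$ atoms with indices between $i$ and $i'$. Let $\beta$ consist of $g_j$, of $a_i$ if $i>0$, of the atoms in $D$, and of $\naf a$ for all other level-$j$ atoms between $i$ and $i'$. Put $p=(\rho(a_i)+|D|)\bmod2$, with $\rho(a_0)=0$.

If $i'\le n$ and $\rho(a_{i'})=p$, we add $\{a_{i'}\}\leftarrow\beta$. If $i'=n+1$, we add $g_{j+1}\leftarrow\beta,c_j$ for $p=1$, and $g_{j+1}\leftarrow\beta,\naf c_j$ for $p=0$.
\end{enumerate}
There are $n^{O(k)}$ rules.

Let $|X|$ be odd. Extend $X$ by the selectors of a good scheme, by all flags, and by the claims $c_j$ for which $X$ has an odd number of level-$j$ atoms. This gives a model. From $g_j$ we derive the level-$j$ atoms of $X$ by (a), and then the relays for level $j$ and finally $g_{j+1}$ by (b). So the model is an answer set.

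Conversely, take an answer set with kept part $X$, and a derivation of it. All flags are derived. Before $g_{j+1}$ is derived, atoms of level $j+1$ can only be derived by the rules (b) for $j$. Whenever such a rule is applied, $D$ is exactly the set of level-$j$ atoms of $X$ between $i$ and $i'$. By induction, all atoms so derived are relays. Hence the rule that first derives $g_{j+1}$ shows that $c_j$ is true iff $X$ has an odd number of level-$j$ atoms. An odd number of claims is true, so $|X|$ is odd.
\end{proof}

\section{Faithful Abstraction using Double Negation}
\label{sec:nn}

A literal $\nnaf a$ tests that $a$ is true without requiring that $a$ be derived. Lemma~\ref{lem:union} fails in its presence, and so do the lower bounds.

\begin{exmp}[Example~\ref{ex:odd} continued]
\label{ex:nn}
Consider the following $O(n^3)$ rules, where a set in a body stands for its members:
\begin{align*}
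a_i&\leftarrow\nnaf a_i,\ \{\naf a_l\mid l<i\}. &&1\le i\le n\\
a_k&\leftarrow a_i,\ \nnaf a_j,\ \nnaf a_k,\ \{\naf a_l\mid i<l<k,\ l\ne j\}. &&i<j<k\\
a_j&\leftarrow a_i,\ \nnaf a_j,\ \{\naf a_l\mid l>i\}. &&j<i\\
\bot&\leftarrow\{\naf a_l\mid 1\le l\le n\}.
\end{align*}
Every nonempty $X\subseteq K$ is a model. The first two lines derive the first, third, fifth, \dots\ atom of $X$. If $|X|$ is odd, the last atom of $X$ is among them, and the third line derives all the others. If $|X|$ is even, nothing more is derived. So this program is a faithful abstraction of $\Podd$.
\end{exmp}

We now turn the example into a general method.

\subsection{Program Construction}

Let $T$ be an ordered full binary tree whose leaves are the atoms of $K$, and let $K_v$ be the set of leaves below a node $v$. Given $\Fam\subseteq2^K$, two sets $X_1,X_2\subseteq K_v$ are \emph{equivalent at $v$} if
\[
X_1\cup X\in\Fam\iff X_2\cup X\in\Fam\qquad\text{for all }X\subseteq K\setminus K_v .
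\]
The \emph{width} of $\Fam$ on $T$ is the largest number of equivalence classes at a node (cf.~\cite{BS}). If $u$ lies below $v$, replacing the part of a set within $K_u$ by a set equivalent at $u$ preserves its class at $v$.

\begin{thm}
\label{thm:width}
Let $\Fam\subseteq2^K$ have width at most $\omega$ on some tree, where $\omega\ge2$. Then $\Fam=\AS(\Pi')$ for a normal program $\Pi'$ over $K$ with double negation and $n^{O(\log^2\omega)}$ rules.
\end{thm}

\begin{proof}
Let $b=\lceil\log\omega\rceil$ and $k=4b+6$. At each node of the tree $T$, name the classes by strings in $\{0,1\}^b$. We first associate some structure with each $X\subseteq K$ with $|X|\ge2$.

\emph{Forks.} A \emph{fork} is an inner node of $T$ with an atom of $X$ in both subtrees. The forks and the atoms of $X$ form a full binary tree, in which the parent of a node is the nearest fork above it. From now on, ``child'' and ``adjacent'' refer to this tree, and we call its root the \emph{top fork}. A fork \emph{owns} the leftmost atom of $X$ in its right subtree. It is the least common ancestor of this atom and the preceding atom of $X$. Hence no atom is owned twice, and the leftmost atom of $X$ is not owned.

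\emph{Clusters.} Going up from the leaves, let the \emph{cluster} of a fork $v$ consist of $v$ and the clusters of those children that are forks but not anchors. Call $v$ an \emph{anchor} if its cluster has at least $k$ forks. A cluster has at most $2k-1$ forks, and the clusters of different anchors are disjoint. The \emph{exits} of a cluster are the children of its forks that lie outside it. There are at most $2k$ exits, and each is an atom of $X$ or an anchor.

\emph{Marks.} In the cluster of an anchor $v$ we select the following forks, by a fixed rule that depends only on the cluster.
\begin{itemize}
\item The \emph{signature} consists of a child $v_1$ of $v$ and a child $v_2$ of $v_1$. They exist because $k\ge4$.
\item The \emph{cells} $(i,0)$ and $(i,1)$, for $1\le i\le b$, are pairwise non-adjacent forks, none of which is equal or adjacent to $v_1$ or $v_2$. They exist because this condition excludes at most six forks, including $v$, and a forest with at least $4b$ nodes has $2b$ pairwise non-adjacent ones.
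\end{itemize}
Let $\sigma$ name the class of $X\cap K_v$. The \emph{code} of $v$ consists of the signature and the cells $(i,\sigma_i)$. A fork is \emph{marked} if it belongs to a code. Let $\Mk(X)$ be the set of atoms owned by marked forks; then $\Mk(X)\subsetneq X$. Anchors are never marked, so adjacent marked forks lie in the cluster of the same anchor. Therefore:
\begin{equation}
\label{eq:sync}
\text{if a child of $v$ and a child of that child are both marked, then $v$ is an anchor.}
\end{equation}

\emph{Descriptions.} The \emph{description} of a fork $v$ with children $v',v''$ consists of the following literals:
\begin{itemize}
\item $\naf a$ for all $a\in K_v\setminus(K_{v'}\cup K_{v''})$, and for all $a$ in the right subtree of $v$ that lie to the left of the atom owned by $v$;
\item $\nnaf a$ for the atom owned by $v$, for each child that is an atom, and for the leftmost atoms of $X$ in the two subtrees of each child that is a fork.
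\end{itemize}
It is determined by a constant number of nodes of $T$. For every set that satisfies it, $v$ is a fork with the same children and the same owned atom.

\emph{Rules.} For a fork $v$, let $E_1$ be the set of anchors among the exits of its cluster. Let $E_2$ be the set of anchors among the exits of the clusters of $E_1$. The set $\body(X,v)$ contains
\begin{itemize}
\item the descriptions of all forks in the clusters of $v$ and of the members of $E_1$;
\item the descriptions of the members of $E_2$ and of their signature forks;
\item as positive literals, the atoms owned by the codes of $E_1$ and by the signatures of $E_2$.
\end{itemize}
The program $\Pi'$ contains the following rules, for all $X$ with $|X|\ge2$:
\begin{enumerate}
\item[(a)] $a\leftarrow\body(X,v)$, for each anchor $v$ and each atom $a$ owned by a fork in its code;
\item[(b)] $a\leftarrow\body(X,v),\ \nnaf a,\ \{\naf a'\mid a'\in K\setminus K_v\}$, for each $a\in K$, provided that $X\in\Fam$ and $v$ is the top fork.
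\end{enumerate}
Each rule is determined by $O(k^2)$ nodes of $T$, so there are only $n^{O(k^2)}$ different rules.

None of these rules applies to a set with fewer than two atoms. For each $\{a\}\in\Fam$ we add $a\leftarrow\nnaf a,\{\naf a'\mid a'\ne a\}$. If $\emptyset\notin\Fam$, we add $\bot\leftarrow\{\naf a\mid a\in K\}$. This settles those sets and affects no others.

\emph{Correctness.} Let $|X'|\ge2$. We claim:
\begin{quote}
If $(\Mk(X'),X')$ satisfies $\body(X,v)$, then $v$ has the same cluster for $X$ and $X'$, and $X\cap K_v$ and $X'\cap K_v$ are equivalent at $v$.
\end{quote}
All described forks have the same children and owned atoms for $X$ and $X'$. By~\eqref{eq:sync}, the members of $E_2$ are anchors for $X'$. Exits that are atoms belong to $X'$. Evaluating the definition of clusters upward from these exits shows that the members of $E_1$ are anchors for $X'$ with the same clusters as for $X$. The same evaluation then shows that $v$ has the same cluster.

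In particular, each $u\in E_1$ has the same cells for both sets. Its code for $X$ is marked for $X'$, and exactly one of the cells $(i,0)$ and $(i,1)$ is marked for $X'$. So $X\cap K_u$ and $X'\cap K_u$ are equivalent at $u$. Outside the sets $K_u$ with $u\in E_1$, the sets $X$ and $X'$ agree on $K_v$. This proves the claim.

Suppose $X'\notin\Fam$. If $(\Mk(X'),X')$ satisfies the body of a rule (a), then by the claim $v$ is an anchor for $X'$ with the same code, so the head is in $\Mk(X')$. The pair cannot satisfy the body of a rule (b): otherwise $X$ and $X'$ would be subsets of $K_v$ that are equivalent at $v$, with $X\in\Fam$. Hence $\Mk(X')$ refutes $X'$.

Suppose $X'\in\Fam$. Every rule with head $a$ has $\nnaf a$ in its body, so $X'$ is a model. The rules (a) built from $X'$ itself derive $\Mk(X')$, anchor by anchor from the bottom up. The rules (b) built from $X'$ then derive all of $X'$. Hence $X'$ is an answer set.
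\end{proof}

\subsection{Programs of Bounded Treewidth}

The \emph{treewidth} of a program is that of the graph on its atoms in which two atoms are adjacent if they occur in a common rule. The next lemma recasts the known dynamic programming for projected answer sets~\cite{JPW,FH}. Its proof is in Appendix~\ref{app:proofs}.

\begin{lemma}
\label{lem:tw}
Let $\Pi$ be a program of treewidth $w$, possibly with disjunction, choice rules and double negation. For every $K$, the family $\AS(\Pi)|_K$ has width at most $2^{2^{2^{w+3}}}$ on some tree.
\end{lemma}

\begin{cor}
\label{cor:tw}
For every $w$ there is a constant $c_w$ such that every program of treewidth $w$ has, for every set $K$ of $n$ atoms, a faithful abstraction to $K$ that is a normal program with double negation and at most $n^{c_w}$ rules.
\end{cor}

The bound does not depend on the number of omitted atoms, and these atoms may be guessed as well as defined. The program $\Podd$ has treewidth two, so by Theorem~\ref{thm:extra} the corollary fails without double negation, even if disjunction and a constant number of extra atoms are allowed. Similarly, $\AS(\Pi_{n,t})|_K$ has width at most $n+1$ on every tree. Double negation therefore reduces the $\Omega(1.88^n)$ rules of Corollary~\ref{cor:level} to $n^{O(\log^2n)}$.

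\section{Discussion}
\label{sec:disc}

\subsection{Multi-Valued Choices}

In many encodings the kept atoms fall into groups, and every answer set contains exactly one atom of each group. The color choices for each node in a graph coloring are an example. In this case we can add constraints that enforce the groups and replace $\nnaf a$ by the default negations of the other atoms in the group of $a$. On sets that satisfy the constraints, the two conditions are equivalent. For such encodings, Theorem~\ref{thm:width} and Corollary~\ref{cor:tw} thus yield standard normal programs, which is the class considered in~\cite{SE}.

\subsection{Non-Ground Case}

Take a fixed function-free standard program whose defined predicates are one unary predicate and any number of nullary ones. Let its input be a domain of size $n$ with arbitrary built-in relations, such as order or arithmetic. Grounding the program and evaluating the input predicates gives $n^{O(1)}$ rules with a constant number of extra atoms. By Theorem~\ref{thm:extra}, the possible extensions of the unary predicate are not exactly the odd subsets of the domain once $n$ is large.

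\subsection{Limits of the Results}

We do not prove any lower bound for programs with double negation. Corollary~\ref{cor:tw} is unlikely to extend to all programs, by a standard argument in the style of~\cite{GKPS,CDLS}. Let the kept atoms select a set of 3-clauses, and let the omitted atoms guess an assignment that satisfies them. Answer set checking is in coNP, so faithful abstractions of polynomial size would imply $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

Theorem~\ref{thm:extra} does not cover weight bodies. All our lower bounds concern the worst case and do not rule out good abstractions of particular encodings.

\section{Related Work}
\label{sec:related}

\subsection{Succinctness of Logic Programs}

The comparison of knowledge representation formalisms by size goes back to~\cite{GKPS,CDLS}. Lifschitz and Razborov~\cite{LR} showed, under a complexity assumption, that translating programs into formulas without new atoms causes a superpolynomial increase in size.

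The closest work is that of Shen and Zhao, who study the opposite direction. In~\cite{SZ24} they prove an exponential lower bound for parity, for programs without disjunction and without auxiliary atoms, by a translation to circuits and random restrictions. Theorems~\ref{thm:level} and~\ref{thm:extra} cover disjunction, and in addition weight bodies or auxiliary atoms, respectively. In~\cite{SZ14} they state that parity requires exponential size also for normal programs with $\mathit{not}\ \mathit{not}$. Example~\ref{ex:nn} shows that this cannot hold when double negation may be used freely in rule bodies.

\subsection{Forgetting}

A forgetting operator that preserves the projected answer sets computes a faithful abstraction. One that only guarantees not to lose any of them computes an abstraction; see~\cite{EW,GKL} for the various requirements that have been studied. Our lower bounds apply to every such operator whose output lies in the respective language, whatever its running time. Double negation is commonly admitted in forgetting so that the result is expressible at all. Corollary~\ref{cor:tw} shows that it also has a decisive effect on size, when only the answer sets have to be preserved.

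\subsection{Proof Techniques}

Lemma~\ref{lem:union} is an analogue for choice rules of the known persistence of reduct models under enlarging $X$, cf.~\cite{EFPTW}. The second half of the proof of Theorem~\ref{thm:level} follows Jeroslow's argument on the number of inequalities needed to define parity~\cite{Jer}. The proof of Theorem~\ref{thm:extra} uses the satisfiability coding lemma~\cite{PPZ}, and its encoding step is in the style of the improved sunflower bounds~\cite{ALWZ}. Deriving all atoms once a test has succeeded is borrowed from the saturation technique~\cite{EG}. Using the kept atoms as memory resembles catalytic computation~\cite{BCKLS} in spirit, although our memory can be written only once.

\section{Conclusion}
\label{sec:concl}

We have studied how large a program must be in order to describe the projected answer sets of another one, exactly or approximately. In the standard language, no method of abstraction avoids an exponential size in the worst case, even if it keeps most of the spurious answer sets. For parity, no fixed number of extra atoms gives polynomial size. With double negation, polynomial size and exactness are both attainable for all programs of bounded treewidth.

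\paragraph{Outlook and future work.} The number of extra atoms at which parity drops to quasi-polynomial size lies between $\log\log\log n-O(1)$ and $O(\log n)$, and we leave this gap open. It is also open whether the exponent in Corollary~\ref{cor:tw} must depend on the treewidth. The main remaining problem is an unconditional superpolynomial lower bound for abstractions that use double negation.

\appendix
\section{Proofs}
\label{app:proofs}

\subsection*{Proof of Theorem~\ref{thm:extra}}

A variable is \emph{critical} for a solution of a CNF if flipping it falsifies the CNF. We use the following consequence of the satisfiability coding lemma~\cite{PPZ}: if all clauses of a CNF on $d$ variables have at most $k$ literals, then at most $2^{d-s/k}$ solutions have $s$ or more critical variables.

\begin{lemma}
\label{lem:sens}
Let $|D|=d$, and let $G\subseteq2^D$ be the union of the solution sets of at most $M$ CNFs with at most $M$ clauses each. Let $0<\delta<1$ and let $k$ be an integer with $2^k\ge M^2/\delta$. For independent uniform $X\subseteq D$ and $a\in D$,
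\[
\Pr\big[X\in G\text{ and }X\triangle\{a\}\notin G\big]\le2\delta+k^2/d .
\]
\end{lemma}

\begin{proof}
Shorten each CNF by deleting its clauses with more than $k$ literals. The set $X\triangle\{a\}$ is uniform, so it falsifies some deleted clause with probability at most $M^22^{-k}\le\delta$. With probability at most $M2^{-k}\le\delta$, the set $X$ is a solution with at least $k^2$ critical variables of some shortened CNF.

If neither event occurs and $X\in G$, take the first CNF that $X$ satisfies. Then $X\triangle\{a\}$ satisfies it too, unless $a$ is one of the fewer than $k^2$ critical variables of its shortened version.
\end{proof}

Fix a standard program $\Pi$ with $S$ rules that is a faithful abstraction of $\Podd$ with $h$ extra atoms. A \emph{setting} is a set $Z$ of extra atoms; there are at most $c=2^h$ settings.

An \emph{interval} is a pair $(F,R)$ of disjoint subsets of $K$. A setting $Z$ is \emph{dead} on $(F,R)$ if $F\cup Z\cup X$ is not an answer set for any $X\subseteq R$. We call $(F',R')$ a \emph{subinterval} of $(F,R)$ if $F\subseteq F'$ and $F'\cup R'\subseteq F\cup R$. A dead setting remains dead on every subinterval.

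\begin{lemma}
\label{lem:step}
Let $(F,R)$ be an interval and $q$ an integer such that
\[
q\ge16c,\qquad q\ge\log(S+2n+2),\qquad q\ge|F|+h+1,\qquad |R|\ge q^{15}.
\]
Then there is a subinterval $(F',R')$ with $|F'|+h+1\le q^{15}$ and $|R'|\ge|R|/q^8$ on which some setting is dead that is not dead on $(F,R)$.
\end{lemma}

\begin{proof}
Let $g=|F|+h$. For $X\subseteq R$, write $I_Z(X)=F\cup Z\cup X$. Call $X$ \emph{shallow} for $Z$ if $I_Z(X)$ is not a model or is refuted by some $Y$ with $|X\setminus Y|\le g$. Call $X$ \emph{deep} for $Z$ if $I_Z(X)$ is refuted by some $Y$ with $|X\setminus Y|>g$. If $I_Z(X)$ is not an answer set, then $X$ is shallow or deep.

\medskip
\emph{Step 1: for some setting, many sets are deep.}
Fix $Z$ and a set $D\subseteq R$ of size $d=9q^5$, and let $X$ range over the subsets of $D$. For each rule, the condition that $I_Z(X)$ fails to be a model because of this rule is either false or a conjunction of at most $n$ literals over $D$.

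Next, fix $Y_0\subseteq F\cup Z$ and $U\subseteq D$ with $|U|\le g$, such that $(Y_0,U)\ne(F\cup Z,\emptyset)$. For $X\supseteq U$, the condition that the pair $(Y_0\cup(X\setminus U),I_Z(X))$ violates a given rule is again false or a conjunction of literals over $D$. So the condition ``$U\subseteq X$ and $Y_0\cup(X\setminus U)$ refutes $I_Z(X)$'' is a CNF with at most $S+n$ clauses. There are at most $(2n+2)^g$ pairs $(Y_0,U)$.

Hence the shallow subsets of $D$ form a union of at most $M$ CNFs with at most $M$ clauses each, where $M=2^{q^2}\ge(S+2n+2)^{g+1}$. Apply Lemma~\ref{lem:sens} with $\delta=1/(12c)$ and $k=3q^2$. Since $k^2/d=1/q\le\delta$, we obtain
\begin{equation}
\label{eq:shallow}
\Pr\big[X\text{ is shallow for }Z\text{ and }X\triangle\{a\}\text{ is not}\big]\le\frac1{4c}.
\end{equation}

Now choose $D$ uniformly at random as well. With probability $1/2$ the set $F\cup X$ has even size. In that case $I_Z(X\triangle\{a\})$ is an answer set for some $Z$, while $I_Z(X)$ is not. This $Z$ is not dead on $(F,R)$, and either $X$ is deep for $Z$ or the event in~\eqref{eq:shallow} occurs. Summing over the settings, we find a setting $Z$, not dead on $(F,R)$, for which $X$ is deep with probability at least $1/(4c)$.

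Conditioned on its size, $X$ is a uniform subset of $R$ of that size. So for some $t$ with $1\le t\le d$, at least a fraction $1/(4c)$ of the $t$-subsets of $R$ is deep for $Z$. Fix $Z$ and $t$. For each deep $t$-set $X$, fix a refuter $Y_X$ such that $U_X=X\setminus Y_X$ has more than $g$ atoms.

\medskip
\emph{Step 2: some refuter works for many extensions.}
For a deep $t$-set $X$ and $N\subseteq R\setminus X$, let $\cl_X(N)$ be the largest $C\subseteq N$ such that $Y_X$ refutes $I_Z(X\cup C)$. It exists by Lemma~\ref{lem:union}, since $C=\emptyset$ qualifies. It is monotone in $N$.

Let $m=16ct$ and $r=|R|$. We count the pairs $(X,N)$ with $X$ a deep $t$-set, $N\subseteq R\setminus X$, $|N|=m$ and $\cl_X(N)=\emptyset$. Such a pair is determined by $Y=Y_X$ and $V=U_X\cup N$. Indeed, by Lemma~\ref{lem:union}, the largest $C\subseteq V$ for which $Y$ refutes $I_Z((Y\cap R)\cup C)$ is $U_X\cup\cl_X(N)=U_X$. From it we recover $X=(Y\cap R)\cup U_X$ and $N=V\setminus U_X$.

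For $|U_X|=u$, the number of possibilities for $(Y,V)$ is at most
\[
2^g\binom r{t-u}\binom{r-t+u}{m+u}
=2^g\,\frac{t!\,m!}{(t-u)!\,(m+u)!}\binom rt\binom{r-t}m
\le2^g\Big(\frac tm\Big)^{u}\binom rt\binom{r-t}m .
\]
As $t/m\le1/2$, we have $\sum_{u>g}2^g(t/m)^u\le2t/m=1/(8c)$. This is half of the lower bound on the fraction of deep sets. Hence there is a deep $t$-set $X$ such that $\cl_X(N)\ne\emptyset$ for at least half of the $m$-sets $N\subseteq R\setminus X$. Fix this $X$.

\medskip
\emph{Step 3: extensions by single atoms.}
Let $J=4m^2$. We have $t\le q^6$ and $m\le q^7$, so $t+J\le q^{15}/2\le r/2$. Let $x_1,x_2,\dots$ be a uniformly random ordering of $R\setminus X$, and put
\[
C_j=\cl_X(\{x_1,\dots,x_j\}),\qquad e_j=\mathbb E\,|C_j|,\qquad p_j=\Pr\big[C_j=C_{j-1}\cup\{x_j\}\big].
\]
By Step~2, $e_m\ge1/2$. By symmetry, $\Pr[x_j\in C_j]=e_j/j$. If $x_j\in C_j$, then $C_j$ exceeds $C_{j-1}$ by at least two atoms, unless $C_j=C_{j-1}\cup\{x_j\}$. Thus $e_j-e_{j-1}\ge2e_j/j-p_j$. For $j\ge3$ this is equivalent to
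\[
\frac{e_j}{j(j-1)}\ \ge\ \frac{e_{j-1}}{(j-1)(j-2)}-\frac{p_j}{(j-1)(j-2)} .
\]
Suppose $p_j\le1/(4m)$ for all $j$ with $m<j\le J$. Summing over these $j$ and using $e_J\le J$ gives
\[
\frac1{J-1}\ \ge\ \frac{e_J}{J(J-1)}\ \ge\ \frac1{2m(m-1)}-\frac1{4m(m-1)}=\frac1{4m(m-1)},
\]
which is false for $J=4m^2$.

So $p_j>1/(4m)$ for some $j\le J$. We can therefore fix $x_1,\dots,x_{j-1}$ such that more than a fraction $1/(4m)$ of the possible values of $x_j$ give $C_j=C_{j-1}\cup\{x_j\}$. Let $R'$ be the set of these values, and let $F'=F\cup X\cup C_{j-1}$.

The set $Y_X$ refutes $F'\cup Z$, and it refutes $F'\cup Z\cup\{x\}$ for every $x\in R'$. By Lemma~\ref{lem:union}, it refutes $F'\cup Z\cup X'$ for every $X'\subseteq R'$. So $Z$ is dead on $(F',R')$. Finally,
\[
|F'|+h+1\le q+t+J\le q^{15},\qquad |R'|\ge\frac{r-t-J}{4m}\ge\frac r{8q^7}\ge\frac r{q^8}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extra}]
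Let $q_0=\max\{16c,\lceil\log(S+2n+2)\rceil\}$ and $q_{i+1}=q_i^{15}$. Assume that $n\ge q_c^2$. Starting with $(F_0,R_0)=(\emptyset,K)$, apply Lemma~\ref{lem:step} with $q=q_0,\dots,q_{c-1}$ in turn. This is possible, because after $i$ applications we have $|F_i|+h+1\le q_i$ and
\[
|R_i|\ \ge\ \frac n{\prod_{j<i}q_j^8}\ \ge\ \frac n{q_i}\ \ge\ q_c ,
\]
where $q_c\ge q_i^{15}$ for $i<c$.

In the end all settings are dead on $(F_c,R_c)$, and $R_c$ contains an atom $a$. But one of $F_c$ and $F_c\cup\{a\}$ has odd size and thus extends to an answer set, a contradiction.

Hence $n<q_c^2=q_0^{1/\gamma}$, that is, $q_0>n^\gamma\ge16c$. It follows that $\lceil\log(S+2n+2)\rceil>n^\gamma$, which gives the claimed bound.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:tw}}

\begin{proof}
Take a rooted tree decomposition of width $w$. By duplicating bags and attaching leaves, we may assume that it is binary and that each kept atom is assigned to a leaf of its own whose bag contains it. Delete the subtrees without assigned leaves and suppress the nodes with only one child. This gives a tree $T$ over $K$.

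Let $v$ be a node of $T$ and $\beta$ its bag. Let $V_1$ be the set of atoms in the bags of the subtree at $v$ in the decomposition. Let $V_2$ consist of $\beta$ and the atoms in all other bags. Then $V_1\cap V_2=\beta$, $K_v\subseteq V_1$ and $K\setminus K_v\subseteq V_2$. The atoms of each rule lie in a common bag, so $\Pi=\Pi_1\cup\Pi_2$ with $\Pi_i$ over $V_i$.

The \emph{trace} of a model $M_1\subseteq V_1$ of $\Pi_1$ consists of $M_1\cap\beta$ and the set of all pairs $(Y\cap\beta,e)$, where $Y\subseteq M_1$, $Y\models\Pi_1^{M_1}$, and the bit $e$ tells whether $Y=M_1$. There are at most $2^{w+1}\cdot2^{2^{w+2}}\le2^{2^{w+3}}$ traces. The \emph{type} of $X\subseteq K_v$ is the set of traces of the models $M_1$ with $M_1\cap K_v=X$. It suffices to show that sets $X,X'$ of the same type are equivalent at $v$.

Let $M$ be an answer set with $M\cap K_v=X$, and let $M_i=M\cap V_i$. Choose a model $M_1'$ of $\Pi_1$ with $M_1'\cap K_v=X'$ and the same trace as $M_1$. Then $M'=M_1'\cup M_2$ is a model of $\Pi$ that has $M'\cap K_v=X'$ and agrees with $M$ on $K\setminus K_v$.

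Suppose that $Y'$ refutes $M'$. As the traces are equal, there is a $Y_1\subseteq M_1$ with $Y_1\models\Pi_1^{M_1}$ and $Y_1\cap\beta=Y'\cap\beta$, such that $Y_1=M_1$ iff $Y'\cap V_1=M_1'$. Then $Y_1\cup(Y'\cap V_2)$ refutes $M$, a contradiction. So $M'$ is an answer set. By symmetry, $X$ and $X'$ are equivalent at $v$.
\end{proof}

\end{document}
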